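\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\kl}{kl}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{gypo}{Conjecture}
\newtheorem*{prb}{Problem}
\title{The Frankl--Kupavskii union conjecture below constant density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Frankl and Kupavskii conjectured the maximum size of a family of $k$-subsets of $[n]$ in which any $s$ members cover at most $q$ points. Their conjecture contains the Complete Intersection Theorem, the Erd\H os Matching Conjecture and Frankl's conjecture on $s$-wise $t$-intersecting families.

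We prove it for all $s$ above an absolute constant, whenever the conjectured maximum is at most $c\binom nk$, where $c>0$ is absolute. In particular, for such $s$ and all $n,k$, we obtain the exact answer for all but $O(s\sqrt k)$ values of $q$. The main tool is a coupling of $s$ random sets whose error is controlled by relative entropy and vanishes on the extremal families.
\end{abstract}
\maketitle

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\binom{[n]}k$ be the set of its $k$-subsets. Following \cite{FK}, we say that $\ff\subset\binom{[n]}k$ is $U(s,q)$ if no $s$ of its members, not necessarily distinct, cover more than $q$ points. The largest size of such a family is denoted by $m(n,k,s,q)$. We always assume that $s\ge2$ and $k\le q<\min\{n,sk\}$, and we put
$$d=sk-q,\qquad t=n-q,\qquad p_i=is-d,\qquad \aaa_i=\Big\{A\in\binom{[n]}k:|A\cap[p_i]|\ge i\Big\}.$$
Here $r\le i\le k$, where $r$ is the least $i$ with $p_i\ge i$. Any $s$ members of $\aaa_i$ cover at most $p_i+s(k-i)=q$ points. Let $M=\max_i|\aaa_i|$.

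\begin{gypo}[Frankl and Kupavskii \cite{FK}]\label{conj}
For all $n,k,s,q$ we have $m(n,k,s,q)=M$.
\end{gypo}

Three classical problems are special cases. For $s=2$ this is the Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK}. For $q=sk-1$ it is the problem of the Erd\H os Matching Conjecture \cite{E}. For $n\le sk$, passing to complements gives Frankl's 1977 conjecture on $s$-wise $t$-intersecting uniform families (see \cite{KS} for its history).

Frankl and Kupavskii proved Conjecture~\ref{conj} for $k=2$, for $q\le 2s+k-3$, and in a range of large $n$ where the first family $\aaa_r$ is extremal. The case $k=3$ is studied in \cite{FK,LZ,Three}. Kupavskii and Shubin \cite{KS} recently proved a complete theorem for multiply intersecting families. In our notation, its uniform part covers $q\le 2k+s-3$. For the single value $q=sk-1$, the conjecture was proved for $s\ge s_0(k)$ by Chi, Sun and Wang \cite{CSW}, for $s\ge s_0$ by Wen and Lv \cite{WL}, and for all large $n$ by Iarovikova et al.\ \cite{IKK} and by Ling \cite{Ling}.

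\subsection{Shifted families and layers}
A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller non-element. Shifting preserves size and the property $U(s,q)$ \cite{F87,FK}, so it suffices to consider shifted families. Put $f_A(y)=|A\cap[y]|$. The following is a form of Frankl's prefix criterion \cite{F87}.

\begin{lem}\label{prefix}
If $\ff$ is shifted and $U(s,q)$, then for any $A_1,\ldots,A_s\in\ff$ there is $0\le y\le q$ with $\sum_jf_{A_j}(y)\ge y+d$. In particular, $\ff\subset\bigcup_i\aaa_i$.
\end{lem}
\begin{proof}
Suppose not. List all $sk$ elements in nondecreasing order, with repetitions. For $h\ge d$ the $h$-th one is at least $h-d+1$; move it to that position. Discard the first $d-1$ elements, and refill each set to size $k$ with the smallest points it misses. No $f_{A_j}(y)$ has decreased, so the new sets are in $\ff$. They cover $[q+1]$, a contradiction. For the last assertion, take all $A_j$ equal.
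\end{proof}

The sets with $f_A(y)=j$ form the $j$-th \emph{layer} at $y$. Put
$$N(y,j)=\binom yj\binom{n-y}{k-j},\qquad \Phi_y(j)=\sum_{l\ge j}N(y,l),\qquad \theta_y=\frac{y+d}s.$$
Thus $|\aaa_i|=\Phi_{p_i}(i)$ and $\theta_{p_i}=i$. For $j=\theta_y+l$, the ratio $R(y,j)=N(y,j+1)/N(y,j)$ equals
\begin{equation}\label{ratio}
\frac{y-j}{(s-1)(j+1)}\cdot\frac{(s-1)(k-j)}{n-y-k+j+1}
=\Big(1-\frac{d+sl+s-1}{(s-1)(j+1)}\Big)\Big(1+\frac{t+sl+1}{(s-1)(k-j)}\Big)^{-1}.
\end{equation}
It decreases in $j$. Hence $\Phi_y$ is log-concave and $\Phi_y(j+1)\le R(y,j)\Phi_y(j)$. We extend $\ln\Phi_y$ to real arguments by linear interpolation.

\subsection{Results}
\begin{thm}\label{main}
There is an absolute constant $C$ such that $m(n,k,s,q)=M$ whenever $s\ge C$ and
$$(n-q)(sk-q)\ge Csq\qquad\text{or}\qquad\max\{n,sk\}\ge Cq.$$
\end{thm}

These conditions can fail only if one of the $\aaa_i$ already contains a constant proportion of all $k$-sets.

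\begin{cor}\label{density}
There are absolute constants $c>0$ and $s_0$ such that Conjecture~\ref{conj} holds whenever $s\ge s_0$ and $M\le c\binom nk$.
\end{cor}

Taking complements gives the following case of Frankl's conjecture.

\begin{cor}
Let $s\ge C$, $t\le k\le(1-1/s)n$ and $t\big((s-1)n-sk+t\big)\ge Csn$. Then a largest $s$-wise $t$-intersecting family in $\binom{[n]}k$ has the size of $\{A\in\binom{[n]}k:|A\cap[t+si]|\ge t+(s-1)i\}$ for some $i$.
\end{cor}

{\bf Remarks. } Theorem~\ref{main} applies to every $q\le\min\{n,sk\}-s\sqrt{Ck}$, with no relation imposed between $n$, $k$ and $s\ge C$. For example, if $n=sk$ it settles all but a proportion $O(k^{-1/2})$ of the values of $q$. It does not settle the whole conjecture: small $s$ and the dense range are not covered.

{\bf Method. } We cut $[n]$ where the degrees of $\ff$ drop below $|\ff|/s$. We then build $s$ random sets together, point by point, so that they cover the left part and overlap little in the right part. Sequential coupling controlled by entropy goes back to Marton \cite{Mar}. Replacing $s$ sets by their average when $s$ is large is also central to \cite{CSW,IKK,Ling}. In our coupling the error is a small multiple of the entropy that $\ff$ loses by differing from $\aaa_i$, which makes the final inequality exact. Very rare members are charged to missing sets, in the spirit of the bootstrapping in \cite{EKL}.

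{\bf Structure of the paper. } Section~\ref{sec2} treats the second condition of Theorem~\ref{main}. Section~\ref{sec3} treats the first, which is the main case, and proves Corollary~\ref{density}.

\section{The case $\max\{n,sk\}\ge C_0q$}\label{sec2}

\begin{thm}\label{far}
There is $C_0$ such that Conjecture~\ref{conj} holds if $s\ge C_0$ and $\max\{n,sk\}\ge C_0q$.
\end{thm}

Suppose not. Then there is a sequence of shifted $U(s,q)$ families with $|\ff|>M$, $s\to\infty$ and $\max\{n,sk\}/q\to\infty$. We pass to subsequences freely. Put $N_i=N(p_i,i)$ and
$$u_i=\frac{si}{p_i}\ge\frac{sk}q,\qquad v_i=\frac{s(k-i)}{n-p_i}\le\frac qn.$$
Both $u_i$ and $v_i$ decrease in $i$. For $j\ge i$ we have $R(p_i,j)\le2v_i/u_i=o(1)$, so $|\aaa_i|=(1+o(1))N_i$.

Call a set $B$ with $f_B(p_i)=i$ \emph{steep} if $f_B(p_i+y)\le i+y/(2s)$ for all $y\ge0$. In a random subset of given size, the proportion of the first $y$ points that are chosen is a reverse martingale. By Doob's inequality, all but a proportion $2v_i$ of this layer is steep.

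\begin{cla}\label{stab}
There is $i$ with $|\ff\cap\aaa_i|\ge(1-o(1))M$ and $v_i=o(1)$, such that either $u_i\to\infty$, or $i=O(1)$ and $p_i\le(1+o(1))s$.
\end{cla}
\begin{proof}
For $i<k$ we have $N_{i+1}/N_i=XY$, where
$$X=\frac{p_{i+1}}{i+1}\prod_{l=1}^{s-1}\Big(1+\frac i{p_i+l-i}\Big),\qquad Y=\binom{n-p_i-s}{k-i-1}\Big/\binom{n-p_i}{k-i}\in\Big[\frac{v_i}{es},\frac{v_i}s\Big].$$
The quadratic terms of the product give $X=\Omega(su_{i+1})$. Fix $w>1$. If $v_i>1/w$, then $sk/q\to\infty$, so $N_i=o(N_{i+1})$. If $u_{i+1}<w$ and $p_{i+1}\ge2s$, then $i\ge r$, $X\le se^{O(w)}$ and $n/q\to\infty$, so $N_{i+1}=o(N_i)$. Letting $w\to\infty$ slowly and summing geometric series, we see that the $\aaa_i$ with $i$ outside
$$J=\{i:\ v_i\le1/w,\text{ and either }u_i\ge w\text{ or }p_i<2s\}$$
have total size $o(M)$.

\emph{Case 1: $d/s\to\infty$.} Since $u_i=1+d/p_i$, we have $u_i\to\infty$ uniformly on $J$. Put $g_A(y)=f_A(y)-\theta_y$, $s_1=\lfloor s/2\rfloor$ and $s_2=s-s_1$. By Lemma~\ref{prefix}, any $A,B\in\ff$ satisfy
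$$\max_y\big(s_1g_A(y)-y/4\big)+\max_y\big(s_2g_B(y)+y/4\big)\ge0.$$
Hence there is a real $a$ such that the first maximum is at least $-a/4$ and the second is at least $a/4$, for all members of $\ff$. Let $i\in J$ and $z=|p_i-a|/s$. Use the first bound if $p_i\ge a$ and the second otherwise. Every $A\in\ff$ then satisfies
$$g_A(p_i)+\Xi(A)\ge\frac z3,\qquad\text{where}\quad\Xi(A)=\max_y\Big(g_A(y)-g_A(p_i)+\frac{2|y-p_i|}{3s}\Big).$$

On every layer of $\aaa_i$ we have $\Pr(\Xi\ge b)\le4e^{-\lambda b}$ if $\lambda\to\infty$ slowly. Indeed, on each side of $p_i$ the event is monotone under inclusion. At the cost of a factor $2$ we may therefore choose the points independently with the same density. The exponential maximal inequality then applies, provided $v_i(e^\lambda-1)\le\lambda/3$ and $u_i(1-e^{-\lambda})\ge5\lambda/3$.

We may also assume that $N(p_i,i+l)\le e^{-2\lambda l}M$. Summing over $l$ gives $|\ff\cap\aaa_i|=O(e^{-\lambda z/3}M)$. So the indices with $z\ge1/2$ contribute $o(M)$ in total, and the one remaining index is as required.

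\emph{Case 2: $d=O(s)$.} Now $r=O(1)$, $p_r\le s+r-2$ and $J\subset\{r,r+1\}$. If $r<k$, then $sk/q=O(1)$ and $N_{r+1}/N_r=O((s/p_r)^rq/n)$. Hence $N_{r+1}=\Omega(M)$ implies $p_r=o(s)$.

It remains to exclude that $\ff$ has $\Omega(M)$ members in both $\aaa_r$ and $\aaa_{r+1}$. If it does, then for a small constant $\gamma>0$ it contains a steep $A$ with $f_A(p_r)=r$, and a steep $B$ with $f_B(p_{r+1})=r+1$ and $\min B>\gamma s$. Take $m=\lfloor\gamma s/3\rfloor$ copies of $B$ and $s-m$ copies of $A$. For $y\le\gamma s$ their prefix counts sum to at most $(s-m)r=d+p_r-mr<d$. For $y>\gamma s$ they sum to at most $d+p_r+m+y/2<d+y$. This contradicts Lemma~\ref{prefix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{far}]
Take $i$ from Claim~\ref{stab} and put $x=p_i$. Let $\xi=o(1)$ be the proportion of the $i$-th layer at $x$ that is missing from $\ff$. If nothing is missing, put $\xi=1/(sM)$. It suffices to show that $|\ff\setminus\aaa_i|=o(\xi M)$, since then $|\ff|\le|\aaa_i|$.

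Let $1\le m\le s/2$ be an integer and let $L\ge0$. Consider the following properties of a set $B$ in this layer:
\begin{itemize}
\item[(a)] $(s-m)|B\cap(x-y,x]|+m>y$ for $0\le y\le x$;
\item[(b)] $B$ is steep and misses $(x,x+\min\{Ls,q-x\}]$.
\end{itemize}
For a random $B$ they are independent. Since $q-x=v_i(n-x)$ and $v_i=o(1)$, the interval in (b) is missed with probability at least $e^{-L}$. Given this, $B$ is steep with probability $1-o(1)$.

Property (a) has probability $\Omega(m/s)$. To see this, let $y_1<\dots<y_i$ be the numbers $x+1-b$ for $b\in B\cap[x]$. In both alternatives of Claim~\ref{stab} we have $x<(s-m)i+m$. So (a) says that $y_{h+1}\le(s-m)h+m$ for $0\le h<i$. The event $y_1\le m$ has probability $\Omega(m/s)$. Given such $y_1$, the other conditions hold with probability $1-o(1)$. If $u_i\to\infty$, this follows from Chernoff's bound for the events $y_{h+1}-y_1>hs/2$. If $x\le(1+o(1))s$, only the condition $y_2\le s$ can fail, and it does so with probability $o(1)$.

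Let $K$ be a large constant. If $K\xi s\ge1$, take $m=\lceil K\xi s\rceil$ and $L=0$. Otherwise take $m=1$ and $e^{-L}=K\xi s$. In both cases some $B\in\ff$ satisfies (a) and (b).

Given $A\in\ff\setminus\aaa_i$, apply Lemma~\ref{prefix} to $m$ copies of $A$ and $s-m$ copies of $B$. By (a) and $f_A(x)<i$, the prefix it provides is $[x+y]$ with $1\le y\le q-x$. By steepness, $l=f_A(x+y)-i\ge y/(2m)$. Moreover, if $m=1$ then $y>Ls$. Indeed, otherwise $l\ge y$, whereas $A$ has at least $l+1$ elements in $(x,x+y]$. Thus $l\ge l_0=\max\{1,Ls/2\}$.

Fix $l$ and $a=f_A(x)<i$, and put $h=i+l-a\ge l+1$. The number of corresponding sets $A$ is at most
$$\binom xa\binom{2ml}h\binom{n-x}{k-i-l}\le\Big(\frac{2m}s\Big)^{l+1}e^{2l}\binom xa\binom{sl}h\binom{n-x-sl}{k-i-l},$$
because $n-x-sl>s(k-i-l)$. The products of binomial coefficients on the right sum over $a$ to at most $|\aaa_{i+l}|\le M$. Hence $|\ff\setminus\aaa_i|\le M\sum_{l\ge l_0}(2e^2m/s)^{l+1}$. This is $O(\xi^2M)$ in the first case and $o(e^{-L}M/s)=o(\xi M)$ in the second.
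\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}

By Theorem~\ref{far}, we may assume that $n,sk\le C_0q$ and $dt\ge Csq$. In this section, the constants $c>0$ and those implicit in $O$, $\lesssim$, $\asymp$ depend only on $C_0$. We fix $\eta>0$ small in terms of $C_0$, and then take $C$ large in terms of $\eta$. Put
$$\eps=\frac{d+t}q,\qquad\mu=\frac{\min\{d,t\}}s,\qquad Z=\eps\mu,\qquad\sigma=\sqrt{\mu/\eps}.$$
Then $\eps\lesssim1$, $Z\ge dt/(sq)\ge C$ and $\sigma=\sqrt Z/\eps=\mu/\sqrt Z$. We have $\theta_y-ky/n=(d(n-y)+ty)/(sn)$. Consequently, if $y\lesssim d/\eps$ and $n-y\lesssim t/\eps$, then
\begin{equation}\label{scale}
\mu\le\theta_y-\frac{ky}n\lesssim\mu\qquad\text{and}\qquad v(y):=\frac kn\min\{y,n-y\}\lesssim\sigma^2.
\end{equation}

\subsection{Tools}
We often use that $\ln(1+ab)\ge a\ln(1+b)$ for $0\le a\le1$ and $b\ge0$, and that $(X-g)_+\le X^2/(4g)$ for $g>0$. Also, $(1+z)\ln(1+z)-z\ge\frac12|z|\ln(1+|z|)$ for $z\ge-1$. So the relative entropy of two Bernoulli laws satisfies
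\begin{equation}\label{kl}
\kl(\pi,\rho)\ge\pi\ln(\pi/\rho)-\pi+\rho\ge\tfrac12|\pi-\rho|\ln\big(1+|\pi-\rho|/\rho\big).
\end{equation}

\begin{lem}\label{dev}
Let $\Delta$ be the average of $|f_A(y)-ky/n|$ over a nonempty $\mathcal G\subset\binom{[n]}k$, and let $v\ge v(y)$ be positive. Then $\Delta\ln(1+\Delta/v)\le2\ln\big(2\binom nk/|\mathcal G|\big)$.
\end{lem}
\begin{proof}
By Hoeffding's comparison with sampling with replacement \cite{H}, the average of $e^{\lambda|f_A(y)-ky/n|}$ over all $k$-sets is at most $2\exp(v(e^\lambda-1-\lambda))$. Apply Jensen's inequality on $\mathcal G$ with $\lambda=\ln(1+\Delta/v)$.
\end{proof}

\begin{lem}\label{hyper}
There is an absolute $\gamma<1$ such that the following holds for large $s$. Consider two layers at $y$ whose sets occupy a proportion between $s^{-3/2}$ and $s^{-2/3}$ of each of $[y]$ and $[n]\setminus[y]$. Let $\mathcal X$ and $\mathcal Y$ be subfamilies of these layers, of densities $\alpha$ and $\alpha'$. Suppose that for each $A\in\mathcal X$, at least a proportion $1/s$ of the sets of the second layer that miss $A$ lie in $\mathcal Y$. Then $\alpha'\ge\alpha^\gamma/s^2$.
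\end{lem}
\begin{proof}
Let $Tf(B)$ be the average of $f$ over the sets of the first layer that miss $B$. This is a tensor product of two operators, each passing from $a$-subsets to $b$-subsets of an $m$-set. On the $j$-th eigenspace of the Johnson graph, such an operator has squared singular value
$$\prod_{0\le l<j}\frac{(a-l)(b-l)}{(m-a-l)(m-b-l)}\le s^{-j}.$$
Let $\mathcal L$ be the Laplacian of the Johnson graph divided by $m$. Its $j$-th eigenvalue is $j(m+1-j)/m\le j$. Lee and Yau \cite{LY} showed that its logarithmic Sobolev constant is at least an absolute constant divided by $\ln\frac{m^2}{a(m-a)}$. This logarithm is at most $2\ln s$. By hypercontractivity \cite{DS}, $e^{-(\ln s)\mathcal L/2}$ is a contraction from $L^p$ to $L^2$ for an absolute $p\in(1,2)$, and this property tensorizes. Comparing eigenvalues gives $\|Tf\|_2\le\|f\|_p$. Hence $\alpha/s\le\langle T1_{\mathcal X},1_{\mathcal Y}\rangle\le\alpha^{1/p}\sqrt{\alpha'}$, and we may take $\gamma=2-2/p$.
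\end{proof}

Call $y$ \emph{central} if $y\asymp d/\eps$ and $q-y\asymp t/\eps$. Let $\|\cdot\|$ denote the distance to the nearest integer.

\begin{lem}\label{central}
Let $y$ be central and $\theta=\theta_y$.
\begin{itemize}
\item[(a)] $R(y,j)\le e^{-c\eps}$ for $j\ge\theta-\mu/2$, and $R(y,j)\ge e^{-O(\eps)}$ for $j\le\theta+\sigma+3$.
\item[(b)] $\Phi_y(j)\asymp N(y,j-1)/\eps$ for $|j-\theta|\le2$.
\item[(c)] $M\ge e^{-O(Z)}\binom nk$.
\item[(d)] $\ln\Phi_y(\theta)\le\ln M+O(\eps^2\|\theta\|/Z)$.
\end{itemize}
\end{lem}
\begin{proof}
We have $\theta\asymp y/s\asymp d/(s\eps)$ and $k-\theta\asymp t/(s\eps)$, and both are $\gtrsim\sigma^2$. So (a) follows from \eqref{ratio}. Since $\sigma\ge1/\eps$, summing gives (b).

For (c), note that $d/\eps+t/\eps=q$, so the $p_i$ nearest to $d/\eps$ is central. By \eqref{scale} and Chebyshev's inequality, the largest layer at $p_i$ has size $\gtrsim\binom nk/\sigma$. Its index is $i-O(\mu)$. By (a), every layer with index in $[i,i+\sigma]$ has size at least $e^{-O(Z)}\binom nk/\sigma$.

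For (d), write $\theta=i+a$ with $i$ an integer and $0\le a<1$. For $p_i\le z\le p_{i+1}$ and $j\in\{i,i+1\}$ put
$$h_j(z)=\frac{\Phi_{z+1}(j)}{\Phi_z(j)}-1=\frac{k-j+1}{n-z}\Big(\sum_{l\ge1}R(z,j-1)\cdots R(z,j+l-2)\Big)^{-1}\asymp\frac\eps s.$$
For the arguments occurring here, both factors in \eqref{ratio} lie in $[0,1]$, where we replace them by $0$ beyond the last layer. They change by $O(\sigma^{-2})$ when $z$ changes by at most $s$ and $j$ changes by one. By (a), the sum then changes by $O(\sigma^{-2}\eps^{-2})$, which is a proportion $O(1/\mu)$ of it. The factor in front also changes by a proportion $O(1/\mu)$. So all the $h_j(z)$ lie within $O(\eps/(s\mu))$ of each other. Finally,
$$\ln\Phi_y(\theta)=(1-a)\Big(\ln|\aaa_i|+\sum_{z=p_i}^{y-1}\ln(1+h_i(z))\Big)+a\Big(\ln|\aaa_{i+1}|-\sum_{z=y}^{p_{i+1}-1}\ln(1+h_{i+1}(z))\Big).$$
The sums have $as$ and $(1-a)s$ terms. So this is at most $\ln M+O(a(1-a)\eps/\mu)$, and $\eps/\mu=\eps^2/Z$.
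\end{proof}

\subsection{The coupling}
Suppose that $\ff$ is shifted and $U(s,q)$, and that $|\ff|>M$. Let $A$ be a uniformly random member of $\ff$. The numbers $b_y=\Pr(y\in A)$ are nonincreasing. Let $x$ be the number of $y$ with $b_y\ge1/s$, and put
$$\theta=\theta_x,\qquad \bar Q=s\E f_A(x)-x=\max_y\big(s\E f_A(y)-y\big).$$
From now on, layers are taken at $x$. We claim that
\begin{equation}\label{upper}
x\lesssim d/\eps,\qquad n-x\lesssim t/\eps.
\end{equation}
The first bound is trivial if $t\le2d$. Otherwise $\E f_A(x)-kx/n\ge x(t-d)/(sn)\gtrsim\eps x/s$. Lemmas~\ref{dev} and~\ref{central}(c) then give $\eps^2x/s\lesssim Z$, as required. The second bound follows in the same way from $k-\E f_A(x)\le(n-x)/s$. Thus \eqref{scale} holds for $x$.

We use the following construction twice, first with $i_0=k+1$ and later with $i_0=\lfloor\theta-\eta\mu\rfloor$. If $f_A(x)\le i_0$, let $B=A$. Otherwise move $A$ to layer $i_0$ by deleting uniformly random elements in $[x]$ and adding uniformly random non-elements outside $[x]$, and call the result $B$. Split $\ff$ into three classes:
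$$\ff_0=\{A\in\ff:f_A(x)\ge i_0\},\qquad\ff_1=\{A\in\ff\setminus\ff_0:|f_A(x)-kx/n|\le s^{1/4}\mu\},$$
and the remainder $\ff_2$. The layer of $B$ determines the class of $A$. Empty classes are ignored.

Let $\omega_h=|\ff_h|/|\ff|=e^{-\lambda_h}$. Consider the relative entropy of the law of $B$ given its layer, with respect to the uniform law on that layer. Let $K_h$ be its expectation given $A\in\ff_h$. Let $\Delta_h$ be the average of $|f_A(x)-kx/n|$ over $\ff_h$. Lemma~\ref{dev} gives $\Delta_h\ln(1+c\Delta_h/\sigma^2)\lesssim\lambda_h+Z$, and therefore
\begin{equation}\label{tails}
\Delta_h\lesssim(1+\lambda_h)\sigma^2,\qquad\lambda_2\gtrsim\eps\Delta_2\ln s\ge s^{1/4}Z\ln s.
\end{equation}

\begin{lem}\label{couple}
Let $0<\tau\le1/4$, and let $\Lambda\ge\max\{d-s\mu/2,\ \bar Q-\tau s\mu\}$ be an integer. There are random sets $B_1,\ldots,B_s$, each distributed as $B$ and with independent layers, such that $Q(y)=\sum_jf_{B_j}(y)-y$ satisfies
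$$\E\max_yQ(y)\le\E\max\{Q(x),\Lambda\}+O\Big(\frac s\eps\Big)\Big(\sum_h\omega_hK_h\Big(\frac\tau{1+\lambda_h}+\frac1{\tau\ln s}\Big)+\frac{\omega_2K_2}\tau\Big).$$
\end{lem}
\begin{proof}
Reveal the layer of $B$, then the points $x,x-1,\ldots,1$ (block 1), and then $x+1,\ldots,n$ (block 2). Index the steps within a block by the number $u$ of its points not yet revealed. Let $\pi_u$ be the conditional probability that the next point lies in $B$. Let $u\rho_u$ be the number of elements of $B$ among these $u$ points; this number is determined by the past. For the uniform law on a layer we would have $\pi_u=\rho_u$. Put $K_{h,u}=\E[\kl(\pi_u,\rho_u)\mid A\in\ff_h]$. By the chain rule, the $K_{h,u}$ sum to $K_h$ over the steps of both blocks.

\emph{Construction.} Choose the $s$ layers independently, and then reveal all $s$ sets simultaneously. At each step use dependent rounding \cite{GKPS}. Given numbers in $[0,1]$, it provides indicator variables with these means and pairwise nonpositive covariances, whose sum is always the floor or the ceiling of its mean. Each $B_j$ then has the right law, and its future given the joint past has the same law as given its own past.

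For any function $\varphi$ we have
\begin{equation}\label{var}
\Var\sum_j\varphi(B_j)\le2s\Var\varphi(B).
\end{equation}
Indeed, after the independent first step, each increment of the Doob martingale of the sum has the form $\sum_ja_j(\xi_j-\E\xi_j)$, where the $\xi_j$ are the new indicators and we condition on the past. Separating the positive and negative $a_j$ bounds its variance by $2\sum_ja_j^2\Var\xi_j$.

\emph{The running maximum.} Put $d_1=d$, $d_2=t$, $\Lambda_1=\Lambda$ and $\Lambda_2=\Lambda+t-d$, so that $\Lambda_a\ge d_a/2$. In block $a$ let
$$W_u=(-1)^au\sum_j\big(\pi_u^{(j)}-\rho_u^{(j)}\big).$$
Within each block, follow the maximum of $\Lambda$ and the values of $Q$ seen so far, starting from $Q(x)$. Suppose that it exceeds the current value $Q$ by the integer $b\ge0$, and that $\xi$ of the sets contain the next point.

In block 1 the maximum increases by $(1-\xi-b)_+$, and $\sum_j\rho_u^{(j)}=1+Q/u$. In block 2 it increases by $(\xi-1-b)_+$, and $\sum_j\rho_u^{(j)}=1-(Q+t-d)/u$. Since $\xi$ takes two consecutive values, the conditional expectation of the increase is obtained by replacing $\xi$ with $\sum_j\pi_u^{(j)}$. Since $Q\ge\Lambda-b$, it is at most $(W_u-\Lambda_a)_+/u$ in both cases. So we have to bound $\sum_u\E(W_u-\Lambda_a)_+/u$.

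Put $g=\tau d_a$. We claim that $\E W_u\le\Lambda_a+g$. First let $B=A$. In block 1,
$$\E W_u=s\E f_A(u)-sub_u\le\bar Q,$$
and in block 2,
$$\E W_u=sub_{n-u+1}-s\big(k-\E f_A(n-u)\big)\le\bar Q+t-d.$$
Each layer of $\ff$ makes a nonnegative contribution to $\E W_u$, since its degrees are monotone within each block. Passing from $A$ to $B$ thins the elements in block 1 and the non-elements in block 2 uniformly. This multiplies each contribution by a factor in $[0,1]$, and the claim follows. Consequently,
\begin{equation}\label{split}
\E(W_u-\Lambda_a)_+\le\frac{\Var W_u}{4g}+2g\cdot1\{\E W_u\ge d_a/4\}.
\end{equation}

\emph{The variance term.} By \eqref{upper}, $u\lesssim d_a/\eps$. So \eqref{kl} gives
$$u(\pi_u-\rho_u)^2\lesssim(d_a/\eps)\kl(\pi_u,\rho_u).$$
In classes 0 and 1 we gain a further factor $1/\ln s$. If $\rho_u\le s^{-1/2}$, this follows from \eqref{kl}. Otherwise $u\lesssim s^{-1/4}d_a/\eps$, because in these classes $u\rho_u\lesssim s^{-3/4}d_a/\eps$. By \eqref{var},
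$$\sum_u\frac{\Var W_u}{4gu}\lesssim\frac s{\tau\eps}\Big(\frac{\omega_0K_0+\omega_1K_1}{\ln s}+\omega_2K_2\Big).$$

\emph{The mean term.} Suppose that $\E W_u\ge d_a/4$. Then in some class $h$ the conditional means $\bar\pi,\bar\rho$ of $\pi_u,\rho_u$ satisfy $|\bar\pi-\bar\rho|\ge d_a/(12su\omega_h)$. By \eqref{scale} and \eqref{tails}, $\bar\rho\lesssim(1+\lambda_h)d_a/(su\eps)$. Convexity of $\kl$ and \eqref{kl} give
$$\omega_hK_{h,u}\gtrsim\frac{d_a}{su}\ln\Big(1+\frac{c\eps e^{\lambda_h}}{1+\lambda_h}\Big)\gtrsim\frac{d_a}{su}\,\eps(1+\lambda_h).$$
For such $u$ we thus have $2g/u\lesssim(s/\eps)\tau\omega_hK_{h,u}/(1+\lambda_h)$. Dividing \eqref{split} by $u$ and summing completes the proof.
\end{proof}

\subsection{Locating the cut}
\begin{cla}\label{loc}
We have $\E f_A(x)\ge\theta-\eta^2\mu$, and $x$ is central.
\end{cla}
\begin{proof}
If the first assertion fails, then $\bar Q<d-\eta^2s\mu$. Apply Lemma~\ref{couple} with $i_0=k+1$, $\tau=(\ln s)^{-1/2}$ and $\Lambda=\lceil d-\eta^2s\mu\rceil$. Here $K_h\le\ln\big(\binom nk/|\ff_h|\big)\le\lambda_h+O(Z)$. Since the layers are independent, $\E|Q(x)-\bar Q|\le s^{3/4}\mu+2s\omega_2\Delta_2$. Using \eqref{tails}, we obtain
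$$\E\max_yQ(y)\le\Lambda+O\big(s\mu/\sqrt{\ln s}\big)<d.$$
This contradicts Lemma~\ref{prefix}, because all $B_j$ lie in $\ff$.

By \eqref{scale}, it follows that $\E f_A(x)-kx/n\ge\mu/2$. Lemma~\ref{dev} then gives $v(x)\gtrsim\sigma^2$, that is, $\min\{x,n-x\}\gtrsim\min\{d,t\}/\eps$. If $t/d$ is below a small constant, then \eqref{upper} gives $x\ge n/2$. If $d/t$ is below a small constant, it gives $x\le q/2$. So in all cases $x\asymp d/\eps$ and $n-x\asymp t/\eps$.

Centrality follows unless $t\lesssim s\mu$ and $n-x<2t$. In that case $\eps\asymp1$, and it suffices to prove that $q-x\ge\kappa s\mu$ for a small $\kappa=\kappa(C_0)$. We may assume $\eta^2\le\kappa$.

Suppose that $q-x<\kappa s\mu$, and put $h=\lceil4\kappa\mu\rceil$. Then $k-\E f_A(x)\le2\kappa\mu$, so $|\ff|\le2\Phi_x(k-h)$ by Markov's inequality. Let $y=p_{k-2h}$. Since $\theta-\eta^2\mu\le k$, we have $0<x-y\le3hs$. In every layer, at least a proportion $e^{-O(h)}$ of the sets miss $(y,x]$. Moreover, \eqref{ratio} gives $R(y,j)\le2hs/t\le10\kappa$ for $j\ge k-2h$. Hence
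$$|\ff|\le e^{O(h)}\Phi_y(k-h)\le e^{O(h)}(10\kappa)^h|\aaa_{k-2h}|<M$$
for small $\kappa$, a contradiction.
\end{proof}

\subsection{The exact comparison}
Now let $i_0=\lfloor\theta-\eta\mu\rfloor$ and $\Phi=\Phi_x$. Let $-\beta$ be a one-sided derivative of $\ln\Phi$ at $\theta$. By Lemma~\ref{central}, $\beta\asymp\eps$ and $\Phi(\theta)\lesssim|\ff|$, and $\ln\Phi$ has slope at most $-c\eps$ from $i_0$ onwards. Hence $\E(f_A(x)-\theta)_+\lesssim1/\eps=\mu/Z$. Together with Claim~\ref{loc}, this gives
\begin{equation}\label{near}
\bar Q\le d+O(s\mu/Z),\qquad\E(\theta-f_A(x))_+\le2\eta^2\mu,\qquad\omega_1+\omega_2\le2\eta.
\end{equation}

Order each block uniformly at random. Let $S_i$ consist of the first $i$ points of block 1 and the first $k-i$ points of block 2. By shiftedness, $S_i\in\ff$ implies $S_{i+1}\in\ff$. In particular, the density of $\ff$ is nondecreasing in the layer.

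Let $I$ be the least $i\ge i_0$ with $S_i\in\ff$. If there is none, put $I=\infty$ and $\Phi(\infty)=0$. Then $|\ff_0|=\E\Phi(I)$. Let $\nu$ be the law on orderings with density $\zeta=\Phi(I)/|\ff_0|$, and put
$$H=\E_\nu\ln\zeta,\qquad\bar I=\E_\nu I,\qquad\Gamma=H+\eps|\theta-\bar I|.$$
We can sample $\nu$ by choosing a uniform member of $\ff_0$ and then uniform orderings whose chain $(S_i)$ passes through it. So under $\nu$ the set $S_{i_0}$ has the law of $B$ given $A\in\ff_0$. By data processing, $K_0\le H$. Concavity gives
\begin{equation}\label{entropy}
\ln|\ff_0|=\E_\nu\ln\Phi(I)-H\le\ln\Phi(\theta)+\beta(\theta-\bar I)-H.
\end{equation}

We shall show that all error terms are small multiples of $\Gamma$. Define $\theta_*\ge i_0$ by $\Phi(\theta_*)=|\ff_0|$, which is possible since $|\ff_0|\gtrsim\Phi(\theta)$. Then $|\ln\zeta|\gtrsim\eps|I-\theta_*|$, so
$$H\ge\E_\nu(\ln\zeta-1+1/\zeta)\gtrsim\E_\nu\min\{\eps^2(I-\theta_*)^2,\ \eps|I-\theta_*|\}.$$
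Let $i_*$ be an integer nearest to $\theta_*$. Since $I$ is an integer, $H\gtrsim\eps^2\E_\nu|I-i_*|$. These two bounds yield
\begin{equation}\label{lattice}
\eps^2\|\theta\|\lesssim\Gamma,\qquad\eps|\theta-\theta_*|\lesssim\Gamma+\sqrt\Gamma.
\end{equation}

For $h=1,2$ let $j_h\ge\eta\mu$ be the average of $\theta-f_A(x)$ over $\ff_h$. We have $\Phi(i)\le\Phi(\theta)e^{\beta(\theta-i)}$. Grouping the layers into intervals of length $\lceil1/\beta\rceil$ gives $\sum_{i<\theta}N(x,i)e^{-2\beta(\theta-i)}\lesssim\Phi(\theta)$. By Jensen's inequality and $\eps j_h\ge\eta Z\ge1$,
\begin{equation}\label{Kh}
K_h\le2\beta j_h+\ln\frac{\sum_{i<\theta}N(x,i)e^{-2\beta(\theta-i)}}{|\ff_h|}\le\lambda_h+O(\eps j_h).
\end{equation}
Call class $h\in\{1,2\}$ \emph{rare} if $\lambda_h\ge C_1(\ln s+\eps j_h)$, where $C_1=C_1(C_0)$ is large. Since $j_2\lesssim\Delta_2$, class 2 is rare by \eqref{tails}.

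\begin{cla}\label{rare}
If class $h$ is rare, then $K_h\le2\lambda_h$ and $\omega_h\lambda_h\le\Gamma/s$.
\end{cla}
\begin{proof}
By \eqref{Kh}, $K_h\le(1+O(1/C_1))\lambda_h$. Since $\omega_h\le s^{-C_1}$, we may assume that $\Gamma<s^{-2}$. Some layer of class $h$ has density at least $e^{-K_h}$, and hence so does layer $i_0$ of $\ff$.

Let $i_1$ be the largest integer with $i_0+(s-1)i_1<s\theta$. Take any member of $\ff$ in layer $i_0$. Since $d,t\ge s$, there are $s-1$ sets in layer $i_1$ that miss it, cover the rest of $[x]$, and are pairwise disjoint outside $[x]$. Together with the member, they cover $x+sk-i_0-(s-1)i_1>q$ points. So one of them is not in $\ff$.

Randomly permuting the non-elements of the member within each block shows that Lemma~\ref{hyper} applies, with $\mathcal Y$ the part of layer $i_1$ outside $\ff$. Therefore $\Pr(I>i_1)\ge e^{-\gamma K_h}/s^2$ for uniform orderings.

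On this event $I\ge i_1+1\ge\theta+\eta\mu/s$. By \eqref{lattice}, $\eps(I-\theta_*)\ge(\eta Z-O(1))/s$, so $\zeta\le e^{-1/s}$. Hence
$$H=\E(\zeta\ln\zeta-\zeta+1)\gtrsim s^{-4}e^{-\gamma K_h}.$$
As $\gamma<1$, for large $C_1$ this gives $H\ge s\lambda_he^{-\lambda_h}$.
\end{proof}

Apply Lemma~\ref{couple} with $\tau=4\eta$ and $\Lambda=\lfloor d-3\eta s\mu\rfloor$, which \eqref{near} permits. We bound the bracket in its error term class by class. Class 0 contributes $O(\eta H)$. By Claim~\ref{rare}, a rare class contributes $O(\Gamma/(\eta s))$. If class 1 is not rare, then by \eqref{Kh} it contributes
$$O\Big(\omega_1\Big(\eta\eps j_1+\frac{\ln s+\eps j_1}{\eta\ln s}\Big)\Big)=O(\eta\eps\omega_1j_1),$$
since $\eps j_1\ge\eta Z$ and $s,Z$ are large. So the error term is $O(\eta s(\Gamma/\eps+\omega_1j_1))$.

Next, write $Q(x)=si_0-x-X_1-X_2$, where $X_h$ is the sum of $i_0-f_{B_j}(x)$ over the sets of class $h$. By \eqref{near}, $\E X_1\le2\eta^2s\mu$. Thus $\Lambda-Q(x)\le X_2+(X_1-\E X_1)-\eta s\mu$. The layers are independent, so $\Var X_1\lesssim s^{5/4}\mu\omega_1j_1$. It follows that
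$$\E(\Lambda-Q(x))_+\le\E X_2+\frac{\Var X_1}{4\eta s\mu}\le s\omega_2j_2+\eta s\omega_1j_1.$$

For each $B_j$ of class 0, sample orderings from $\nu$ given $S_{i_0}=B_j$, and replace $B_j$ by $S_I\in\ff$. This raises each of its prefix counts by at most $I-i_0$. The other $B_j$ already lie in $\ff$. By Lemma~\ref{prefix},
$$d\le\E\max_yQ(y)+s\omega_0(\bar I-i_0).$$
On the other hand,
$$\E Q(x)+s\omega_0(\bar I-i_0)=d+s\big(\omega_0(\bar I-\theta)-\omega_1j_1-\omega_2j_2\big).$$
Combining these estimates, we obtain for small $\eta$
\begin{equation}\label{key}
\eps\omega_0(\theta-\bar I)+\tfrac12\eps\omega_1j_1\le O(\eta\Gamma).
\end{equation}

If $\theta>\bar I$, then \eqref{key} gives $\eps(\theta-\bar I)=O(\eta\Gamma)$, and so $H\ge\Gamma/2$. Thus $\beta(\theta-\bar I)-H\le-c\Gamma$. If $\theta\le\bar I$, this inequality is immediate. Moreover, \eqref{key} gives $\omega_1\lesssim\Gamma/(\eta Z)$, and Claim~\ref{rare} gives $\omega_2\le\Gamma/s$. By \eqref{entropy}, Lemma~\ref{central}(d) and \eqref{lattice},
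$$\ln|\ff|\le\ln|\ff_0|+2(\omega_1+\omega_2)\le\ln M-c\Gamma+O\Big(\frac\Gamma{\eta Z}+\frac\Gamma s\Big)\le\ln M.$$
This contradicts $|\ff|>M$ and proves Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{density}]
Suppose that $n,sk<Cq$ and $dt<Csq$. We show that $M/\binom nk$ is bounded below by an absolute constant. Take $C'$ such that Lemma~\ref{central}(c), with $2C$ in place of $C_0$, holds for $s,Z\ge C'$.

If $q\le4C's$, then $k$ is bounded and $|\aaa_k|\ge(q/(en))^k\binom nk$. Otherwise let $q'\le q$ be the largest integer with $(n-q')(sk-q')\ge C'sq'$. Then $q'\ge q/2$, and by maximality the value of $Z$ for $q'$ is bounded. Lemma~\ref{central}(c) gives the required bound for $q'$, and $M$ is nondecreasing in $q$.
\end{proof}

\section{Final remarks}
The assumption that $Z$ is large has a concrete role. A typical member of the best $\aaa_i$ lies about $1/\eps$ layers inside its boundary, while the coupling tolerates a displacement of only about $\eta\mu$ layers. For bounded $Z$, the exponential bound \eqref{entropy} loses too much. We expect that the range can nevertheless be extended much further.

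\begin{prb}
Is there an absolute constant $C$ such that Conjecture~\ref{conj} holds for all $s\ge3$ and all $q\le\min\{n,sk\}-Cs$?
\end{prb}

\end{document}
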